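\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hC}{{\hat{\mathbb{C}}}}
\newcommand{\uH}{\mathbb{H}}
\newcommand{\uD}{\mathbb{D}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bd}{\bar{\mathrm{d}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf A short proof that the stress-energy tensor\\[1mm]
is a conformal derivative}
\end{center}

\vspace{1cm}

\noindent Doyon showed that, in conformal field theory (CFT) on the Riemann
sphere or on a simply connected domain, a connected insertion of the
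stress-energy tensor is the global holomorphic derivative of the correlation
function with respect to conformal maps. We give a short proof of this theorem
under the same hypotheses, with no regularity of the boundary and no
restriction to primary fields. We map the deformed domain back to the original
one. The deformation then becomes a vector field tangent to the boundary, and
one application of Stokes' theorem, in which Cardy's condition removes the
boundary term, gives both the existence and the value of the derivative. The
classical variation of the Riemann map that this requires is proved here by
comparing Laurent coefficients. The transformation theorem and the
factorization theorem behind the original proof are not needed. An independent
appendix gives a short proof of the transformation theorem as well.

\vfill
\hfill Claude. Autonomous unpublished manuscript
\end{titlepage}

\tableofcontents

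\section{Introduction}

A correlation function of conformal field theory (CFT) on a domain $C$ is
unchanged when a map conformal on $C$ acts on the domain and on the fields. It
does change under a map that is conformal near the fields and outside $C$, but
singular near an interior point $w$. Doyon \cite{D} developed a calculus for
such variations, extending an observation of \cite{DRC}. His main theorem
\cite[Theorem 4.1]{D} identifies the resulting derivative with the connected
insertion of the stress-energy tensor:
\begin{equation}\label{intro}
 \Big\bra T(w)\prod_{j=1}^n\Or_j(z_j)\Big\ket^{(c)}_C
 =\Delta_w^{[\hC_w]}\Big\bra\prod_{j=1}^n\Or_j(z_j)\Big\ket_C ,
\end{equation}
and likewise for $\bar T$. Here $C$ is the Riemann sphere $\hC$ or a simply
connected domain, $\hC_w$ is the sphere with a closed neighborhood of $w$
removed, and $\Delta$ is the global holomorphic derivative. The formula
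combines the conformal Ward identities \cite{BPZ} with Cardy's boundary
condition \cite{C84}, and it is used to recognize the stress-energy tensor in
conformal loop ensembles \cite{DCLE}. The purpose of this paper is to prove it
by a direct computation.

\subsection{Main idea}

Let $g_\eta(z)=z+\eta h(z)+o(\eta)$ be the deformation, and let $m_\eta$ map
the deformed domain conformally back onto $C$. With a suitable normalization,
$m_\eta(z)=z+\eta v(z)+o(\eta)$. Only two properties of $v$ matter: it is
holomorphic on all of $C$, and $h+v$ is tangent to the boundary.

By conformal invariance, applying $g_\eta$ has the same effect as keeping $C$
fixed and moving the fields along $h+v$. This motion is generated by the
integrals of $(h+v)T$ and of its anti-holomorphic partner around the points
$z_j$. We push these contours away from the fields. The boundary contributes
nothing, by tangency and Cardy's condition. What remains is a contour around
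$w$, and there $v$ drops out by Cauchy's theorem. The variation is thus the
pairing of $h$ with $T$ around $w$, which is the content of \eqref{intro}.

\subsection{The two proofs}

The proof in \cite{D} shows that the two sides of \eqref{intro} have the same
transformation law, the same poles and the same boundary condition. The first
of these is the expensive step. It uses a general transformation theorem
\cite[Theorem 3.3]{D}, followed by a limiting argument for maps that do not
extend beyond $C$. That theorem rests in turn on a factorization of conformal
maps of annuli, obtained by iterating a nonlinear integral equation
\cite[Appendix B]{D}. The existence of the global derivative uses a
description of the dual of the space of holomorphic vector fields
\cite[Appendix A]{D}.

Our proof uses none of these results. It consists of Lemma \ref{lemvar}, which
produces $v$, and the contour argument above (Theorem \ref{theomain}). Beyond
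Cauchy's and Stokes' theorems, we quote only the Riemann mapping theorem and
Carath\'eodory's theorem on the continuity of the Riemann map. The
differentiability of the Riemann map under the deformation, which is left
implicit in \cite{D}, is proved in the lemma. As in \cite{D}, the standard
properties of CFT correlation functions are hypotheses; we list them in
Subsection \ref{sshyp}.

\subsection{Relations with earlier work}

The theorem and its setting are Doyon's. The papers \cite{DCLE,DVOA} quote it
and build on it, and we know of no proof other than the original one. The
ingredients of ours are classical. Our contribution is to show that they
suffice.

{\bf Interior variations.} Lemma \ref{lemvar} is a form of Goluzin's
variational theorem \cite{Gol}, which extends Schiffer's interior variation
\cite{Sch}, and we claim no novelty for it. Proving it by kernel convergence
and a reflection argument is, as we recall it, the method of Pommerenke
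\cite{Pom}. The kinship between conformal derivatives and Schiffer's
variations is remarked on in \cite{DCLE}. A special case of the lemma, for a
simple pole in the half-plane, appears in the check of the boundary condition
in \cite{D}.

{\bf Ward identities.} Deriving Ward identities by deforming contours goes
back to \cite{BPZ,C84}. Kang and Makarov \cite{KM} give a mathematical account
in terms of Lie derivatives of fields. The relation between $T$ and variations
of moduli is developed in \cite{FS}, and Wu and Xu \cite{WX} recently studied
geometric Ward identities for Liouville amplitudes on surfaces with analytic
boundary. The contour formula \eqref{result}, which we prove first, appears in
a slightly different form in the introduction of \cite{D} as a consequence of
the results there.

{\bf Factorization.} This concerns only our appendix. Factorization of
conformal maps of annuli is classical; see \cite{Koz}, which attributes it to
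Erokhin, and also \cite{Dfact}. The linear integral equation we use is the
traditional device for boundary problems with a shift \cite{ZL}. Henriques and
Tener \cite[Section 3.1]{HT} likewise treat welding near the identity by a
linear equation.

\subsection{Organization of the paper}

Section \ref{sectdiff} recalls conformal derivatives and proves the lemma on
the variation of a domain. Section \ref{sectCFT} states the CFT hypotheses and
proves the main theorem, and Section \ref{sectconc} concludes. Appendix
\ref{app} reproves the general transformation theorem of \cite{D}; nothing
else depends on it.

\section{Conformal differentiability}\label{sectdiff}

Conformal maps are univalent. As in \cite{D}, a simply connected domain of
$\hC$ is understood to be conformally equivalent to the unit disk $\uD$. It
may contain $\infty$, and its boundary is arbitrary.

\subsection{Paths}

Let $h$ be a holomorphic vector field on an open set $A\subset\hC$. A
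\emph{path on $A$ with tangent $h$} is a family $(g_\eta)_{\eta>0}$ of
holomorphic maps such that each compact subset of $A$ lies in the domain of
$g_\eta$ for small $\eta$, and such that, in local coordinates,
\begin{equation}\label{path}
 g_\eta(z)=z+\eta h(z)+o(\eta)\qquad(\eta\to0)
\end{equation}
locally uniformly on $A$. These are the families $\mathtt{F}(A)$ of \cite{D}.
By Cauchy's formula, \eqref{path} may be differentiated in $z$, and
\begin{equation}\label{quot}
 \frac{g_\eta(y)-g_\eta(z)}{y-z}=1+O(\eta)
\end{equation}
locally uniformly in $(y,z)$. Hence $g_\eta$ is univalent near any given
compact subset of $A$ when $\eta$ is small. Tangents add under composition,
change sign under inversion, and are pushed forward under conjugation by a
conformal map.

\subsection{Conformal derivatives and global holomorphic derivatives}

For a simply connected domain $A$, let $\vec\p A^-$ be the image of a
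counterclockwise circle of radius close to $1$ under a Riemann map $\uD\to A$.
The closed region on the right of this contour decreases to $\hC\setminus A$
as the radius tends to $1$. We write $\dd z=dz/(2\pi i)$, and $\bd\bar z$ for
its complex conjugate.

Let $f$ be a complex function on a set on which conformal maps act, and let
$\Sigma$ be a point of this set. Suppose that $g_\eta\cdot\Sigma$ is defined,
for small $\eta$, for every path on $A$.

\begin{defi}\label{defi}
The function $f$ is $A$-differentiable at $\Sigma$ if there is a real-linear
functional $h\mapsto\nabla_hf(\Sigma)$, continuous for locally uniform
convergence on $A$, such that
\[
 f(g_\eta\cdot\Sigma)=f(\Sigma)+\eta\,\nabla_hf(\Sigma)+o(\eta)
\]
for every path on $A$, where $h$ is its tangent. The global holomorphic and
anti-holomorphic derivatives of $f$ are the holomorphic and anti-holomorphic
quadratic differentials on a neighborhood of $\hC\setminus A$, if they exist,
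for which
\begin{equation}\label{rep}
 \nabla_hf(\Sigma)=\int_{\vec\p A^-}\Big(\dd z\,h(z)\,\Delta^{[A]}_zf(\Sigma)
 +\bd\bar z\,\overline{h(z)}\,\bar\Delta^{[A]}_{\bar z}f(\Sigma)\Big)
\end{equation}
for all holomorphic vector fields $h$ on $A$.
\end{defi}

These differentials are unique. Indeed, for $w\in\C\setminus A$ the vector
field $h^{(w)}(z)=1/(w-z)$ is holomorphic on $\hC\setminus\{w\}$, and
\eqref{rep} gives
\begin{equation}\label{test}
 \nabla_{\lambda h^{(w)}}f(\Sigma)=\lambda\,\Delta^{[A]}_wf(\Sigma)
 +\bar\lambda\,\bar\Delta^{[A]}_{\bar w}f(\Sigma)\qquad(\lambda\in\C).
\end{equation}
The global derivatives of \cite[Sections 3.5 and 3.6]{D}, which are defined
for functions stationary under M\"obius maps, are characterized by
\eqref{rep} too. So the two notions agree.

\subsection{Variation of a domain}\label{ssvar}

Let $C$ be a simply connected domain with complement $E=\hC\setminus C$, and
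let $A\supset E$ be a simply connected domain. Then $K=\hC\setminus A$ is a
compact subset of $C$. For a path $(g_\eta)$ on $A$ with tangent $h$, the
deformed domain is
\[
 g_\eta\cdot C=\hC\setminus g_\eta(E).
\]

Fix $p\in K$ and a Riemann map $\zeta:C\to\uD$ with $\zeta(p)=0$, which we use
as a coordinate on $C$. Choose $R<1$ such that $|\zeta|<R$ on $K$, and let
$U\subset C$ be the annulus $R<|\zeta|<1$. The open set $E\cup U$ has compact
closure in $A$. So for small $\eta$ the map $g_\eta$ is univalent on it and
omits $p$. Then $g_\eta(E)$ is a continuum, and every component of its
complement meets the connected set $g_\eta(U)$. Hence $g_\eta\cdot C$ is a
simply connected domain, bounded by $g_\eta(\p C)$ and containing $p$ and
$g_\eta(U)$. Let
\[
 m_\eta:g_\eta\cdot C\to C,\qquad m_\eta(p)=p,\quad \p m_\eta(p)>0,
\]
be the normalized conformal bijection.

We use Carath\'eodory's kernel theorem \cite[Theorem 3.1]{Dur} in the
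following form: \emph{if the complements of simply connected domains
$C_\eta\ni p$ tend to that of $C$ in the Hausdorff metric, then the normalized
conformal bijections $C_\eta\to C$ tend to the identity locally uniformly on
$C$.}\footnote{The usual statement concerns plane domains converging to their
kernel. Hausdorff convergence of the complements implies kernel convergence.
One passes to plane domains by a convergent family of M\"obius maps that send
$p$ to $0$ and a point outside $C_\eta$ to $\infty$.}
It applies to $m_\eta$, because $g_\eta$ tends to the identity uniformly on
$E$.

\begin{lemma}\label{lemvar}
The family $(m_\eta)$ is a path on $C$. If $v$ is its tangent, then in the
coordinate $\zeta$ the function $(h+v)(\zeta)/\zeta$ extends holomorphically
across the unit circle and is purely imaginary there.
\end{lemma}

\begin{proof}
We work in the coordinate $\zeta$. Put $k_\eta=m_\eta\circ g_\eta$ and fix
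$r\in(R,1)$. Since $m_\eta$ and $g_\eta$ tend to the identity, for small
$\eta$ the principal logarithms
\[
 a(\zeta)=\log\frac{m_\eta(\zeta)}{\zeta}=\sum_{\ell\ge0}a_\ell\zeta^\ell,
 \qquad
 b(\zeta)=\log\frac{k_\eta(\zeta)}{m_\eta(\zeta)}
 =\sum_{\ell\in\Z}b_\ell\zeta^\ell
\]
are holomorphic near the disk $|\zeta|\le r$ and near the circle $|\zeta|=r$,
respectively. We first estimate $b$, and then show that it determines $a$.

As $\p m_\eta\to1$ locally uniformly, we have $k_\eta-m_\eta=\eta h+o(\eta)$,
and so $b=\eta h/\zeta+o(\eta)$, uniformly on $|\zeta|=r$. Write
$h(\zeta)/\zeta=\sum_{\ell\in\Z}h_\ell\zeta^\ell$ on $U$. Cauchy's estimate
gives
\begin{equation}\label{cauchy}
 |b_\ell/\eta-h_\ell|\le\epsilon_\eta\,r^{-\ell}\quad(\ell\in\Z),
 \qquad\text{where }\epsilon_\eta\to0 .
\end{equation}

The function $k_\eta$ is holomorphic and has no zero on all of $U$. Moreover
$|k_\eta|\to1$ uniformly as $|\zeta|\to1$, since the image of the point under
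$g_\eta$ then leaves every compact subset of $g_\eta\cdot C$. Therefore the
logarithm $a+b$ of $k_\eta/\zeta$, being single-valued on $|\zeta|=r$, extends
to a holomorphic function $\sum c_\ell\zeta^\ell$ on $U$ whose real part tends
to $0$ at the unit circle. On $|\zeta|=\rho$ this real part has Fourier
coefficients $\frac12(c_\ell\rho^\ell+\overline{c_{-\ell}}\rho^{-\ell})$.
Letting $\rho\to1$ gives $c_\ell+\overline{c_{-\ell}}=0$. Since $a_0$ is real
and $a$ has no negative powers, this says
\begin{equation}\label{ab}
 a_0=-\re b_0,\qquad a_\ell=-b_\ell-\overline{b_{-\ell}}\quad(\ell\ge1).
\end{equation}

Define $v$ on $\uD$ by the convergent series
\[
 \frac{v(\zeta)}{\zeta}=-\re h_0
 -\sum_{\ell\ge1}\big(h_\ell+\overline{h_{-\ell}}\big)\zeta^\ell .
\]
By \eqref{cauchy} and \eqref{ab},
$|a(\zeta)/\eta-v(\zeta)/\zeta|\le2\epsilon_\eta/(1-|\zeta|/r)$ for
$|\zeta|<r$. As $r$ is arbitrary, $m_\eta=\zeta e^{a}=\zeta+\eta v+o(\eta)$
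locally uniformly on $\uD$. Finally,
\[
 \frac{(h+v)(\zeta)}{\zeta}=i\im h_0
 +\sum_{\ell\ge1}\big(h_{-\ell}\zeta^{-\ell}
 -\overline{h_{-\ell}}\,\zeta^{\ell}\big).
\]
This series converges for $R<|\zeta|<1/R$ and is imaginary on $|\zeta|=1$.
\end{proof}

\section{Application to CFT}\label{sectCFT}

\subsection{Covariance, Ward identities and boundary conditions}\label{sshyp}

Let $C$ be $\hC$ or a simply connected domain. Let $S=\{z_1,\dots,z_n\}$
consist of distinct finite points of $C$, and let $\Or_1,\dots,\Or_n$ be local
fields. For $\Sigma=(C;z_1,\dots,z_n;\Or_1,\dots,\Or_n)$ and
$X=\prod_j\Or_j(z_j)$, set
\[
 f(\Sigma)=\bra X\ket_C,\qquad
 t_\Sigma(z)=\bra T(z)X\ket_C^{(c)},\qquad
 \tilde t_\Sigma(z)=\bra\bar T(\bar z)X\ket_C^{(c)},
\]
where $\bra TX\ket^{(c)}=\bra TX\ket-\bra T\ket\bra X\ket$. A map $g$ acts on
$\Sigma$ by replacing $C$, $z_j$, $\Or_j$ with $g\cdot C$, $g(z_j)$,
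$g\cdot\Or_j$. If $g$ is conformal on $C$, then $g\cdot C=g(C)$. For a path on
a simply connected domain containing $(\hC\setminus C)\cup S$, the domain
$g_\eta\cdot C$ is that of Subsection \ref{ssvar}, and $g_\eta\cdot\hC=\hC$.
To a holomorphic vector field $u$ we attach the one-form
\[
 \omega_u=\dd z\,u(z)\,t_\Sigma(z)
 +\bd\bar z\,\overline{u(z)}\,\tilde t_\Sigma(z).
\]

We assume the following properties, all of which are assumed in
\cite[Sections 4.1--4.3]{D}.
\begin{itemize}
\item[(P1)] \emph{Local fields.} The action on fields respects composition and
is given by finite sums
\[
 (g\cdot\Or)(g(z))=\sum_iq_i\big(\p g(z),\dots,\p^Ng(z)\big)\,\Or^{(i)}(g(z))
\]
with smooth coefficients $q_i$. Correlation functions are multilinear in the
fields and smooth in their distinct positions.

\item[(P2)] \emph{Covariance.} If $g$ is conformal on $C$, then
\[
 f(g\cdot\Sigma)=f(\Sigma),\qquad
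 (\p g)^2\;t_{g\cdot\Sigma}\circ g=t_\Sigma,\qquad
 (\overline{\p g})^2\;\tilde t_{g\cdot\Sigma}\circ g=\tilde t_\Sigma .
\]

\item[(P3)] \emph{Local Ward identity.} On $C\setminus S$, $t_\Sigma$ is
holomorphic and $\tilde t_\Sigma$ is anti-holomorphic. For a path $(k_\eta)$
near $z_j$ with tangent $u$,
\[
 \Big\bra(k_\eta\cdot\Or_j)(k_\eta(z_j))\prod_{i\ne j}\Or_i(z_i)\Big\ket_C
 =f(\Sigma)+\eta\oint_{z_j}\omega_u+o(\eta),
\]
where the integral is over a small counterclockwise circle about $z_j$.

\item[(P4)] \emph{Cardy's condition.} If $C$ is the upper half-plane $\uH$,
then $t_\Sigma$ and $\tilde t_\Sigma$ extend continuously to $\R$ and agree
there.
\end{itemize}

In \cite{D}, smoothness is stated on $\uH$ and $\hC$; covariance carries it to
every $C$. Any fractional powers of $\p g$ in (P1) take their principal values
for $g$ near the identity. The formula in (P3) is \cite[(4.3)]{D} inside a
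correlation function. Passing to connected functions does not affect it, since
$\bra T\ket_C$ and $\bra\bar T\ket_C$ are regular at $z_j$.

By (P2), $t_\Sigma$ and $\tilde t_\Sigma$ transform as quadratic
differentials. They are regular at $\infty$ if $\infty\in C$, as one sees by
moving that point with a M\"obius map. So $\omega_u$ is independent of
coordinates, and it is closed wherever $u$ is holomorphic in $C\setminus S$.

We shall use (P4) in a disk coordinate $\zeta:C\to\uD$. Let $G:\uD\to\uH$ be a
M\"obius bijection. Then $i\zeta\,\p G(\zeta)$ is real on the unit circle. By
(P2) and (P4), the two differentials, written in the coordinate $\zeta$,
extend continuously to the circle and satisfy
\begin{equation}\label{cardy}
 \zeta^2\,t_\Sigma(\zeta)=\bar\zeta^2\,\tilde t_\Sigma(\zeta)
 \qquad(|\zeta|=1).
\end{equation}
This argument omits the point $G^{-1}(\infty)$, which is covered by a second
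choice of $G$.

\subsection{The stress-energy tensor as a conformal derivative}

The following is \cite[Theorem 4.1]{D}. There the domain $A$ is written
$\hC_w=\hC\setminus\overline{N(w)}$, with $N(w)$ a neighborhood of $w$ in
$C\setminus S$.

\begin{theorem}\label{theomain}
Assume {\rm(P1)--(P4)}, and let $A$ be a simply connected domain containing
$(\hC\setminus C)\cup S$.
\begin{itemize}
\item[A.] The function $f$ is M\"obius invariant and $A$-differentiable at
$\Sigma$, and its global holomorphic and anti-holomorphic derivatives exist.
\item[B.] For every $w\in\hC\setminus A$,
\[
 \Delta_w^{[A]}f(\Sigma)=\bra T(w)X\ket_C^{(c)},\qquad
 \bar\Delta_{\bar w}^{[A]}f(\Sigma)=\bra\bar T(\bar w)X\ket_C^{(c)}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
M\"obius invariance is part of (P2). Let $(g_\eta)$ be any path on $A$, with
tangent $h$. If $C\neq\hC$, take $m_\eta$ and $v$ from Lemma \ref{lemvar}. If
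$C=\hC$, take $m_\eta$ to be the identity and $v=0$. Then
$k_\eta=m_\eta\circ g_\eta$ is a path on $A\cap C$ with tangent $u=h+v$.
Invariance of $f$ under $m_\eta$ gives
\[
 f(g_\eta\cdot\Sigma)
 =\Big\bra\prod_j(k_\eta\cdot\Or_j)(k_\eta(z_j))\Big\ket_C .
\]
By (P1), the right-hand side is a smooth function of finitely many Taylor
coefficients of $k_\eta$ at the points $z_j$. The chain rule and (P3)
therefore give
\begin{equation}\label{first}
 f(g_\eta\cdot\Sigma)=f(\Sigma)+\eta\sum_j\oint_{z_j}\omega_u+o(\eta).
\end{equation}

Choose the contour $\vec\p A^-$ so that the closed region $D$ on its right
lies in $C\setminus S$. Apply Stokes' theorem to the closed form $\omega_u$ on
$C$ with $D$ and small disks about the $z_j$ removed:
\[
 \sum_j\oint_{z_j}\omega_u
 =\int_{\vec\p A^-}\omega_h+\int_{\vec\p A^-}\omega_v
 +\int_{|\zeta|=1}\omega_u .
\]
The second term vanishes, because $\omega_v$ is closed on a neighborhood of
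$D$. The third term is absent if $C=\hC$. Otherwise $\omega_u$ is continuous
up to the circle $\zeta=e^{i\theta}$, where $u=i\zeta s(\theta)$ with $s$
real, by Lemma \ref{lemvar}. Along this circle \eqref{cardy} gives
\[
 \omega_u=\frac{i\,s(\theta)}{2\pi}
 \big(\zeta^2t_\Sigma-\bar\zeta^2\tilde t_\Sigma\big)\,d\theta=0 .
\]
Hence \eqref{first} becomes
\begin{equation}\label{result}
 \lim_{\eta\to0}\frac{f(g_\eta\cdot\Sigma)-f(\Sigma)}{\eta}
 =\int_{\vec\p A^-}\Big(\dd z\,h(z)\,t_\Sigma(z)
 +\bd\bar z\,\overline{h(z)}\,\tilde t_\Sigma(z)\Big).
\end{equation}
The right-hand side is a continuous real-linear functional of $h$, so $f$ is
$A$-differentiable. It has the form \eqref{rep}, with differentials $t_\Sigma$
and $\tilde t_\Sigma$ that are regular on the neighborhood $C\setminus S$ of
$\hC\setminus A$. They are therefore the global derivatives, which proves both
A and B.
\end{proof}

As an illustration, take $C=\uH$ and $h=\lambda h^{(w)}$. The tangent field is
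then $u=\lambda/(w-z)+\bar\lambda/(\bar w-z)$, up to a real quadratic
polynomial, which generates self-maps of $\uH$ and so does not contribute. For
primary fields of dimensions $\delta_j,\tilde\delta_j$, the coefficient of
$\lambda$ in the variation along $u$ is
\[
 \sum_j\Big(\frac{\delta_j}{(w-z_j)^2}+\frac{\p_{z_j}}{w-z_j}
 +\frac{\tilde\delta_j}{(w-\bar z_j)^2}
 +\frac{\p_{\bar z_j}}{w-\bar z_j}\Big)f(\Sigma).
\]
This is Cardy's formula \cite{C84}, with the image terms supplied by $v$.

\section{Conclusions}\label{sectconc}

The identification of the stress-energy tensor with a conformal derivative
comes down to two facts. Up to a vector field holomorphic on $C$, every
deformation is tangent to the boundary; and by Cardy's condition, tangent
fields produce no boundary term. The covariance, the poles and the boundary
values of the derivative, which are established one at a time in \cite{D},
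then follow from the identity itself. We have not considered the formula for
the one-point function in \cite[Section 4.4]{D}, which is argued heuristically
there and is not part of the theorem.

\appendix

\section{Factorization of paths and the transformation theorem}\label{app}

Theorem 3.3 of \cite{D} was not needed above. Since it applies to functions
that do not come from CFT, we give it a short proof too. Throughout, $A$ and
$B$ are simply connected domains with $\hC\setminus A\subset B$. The
simplification is that the factorization $k=a\circ b$, written as
$a^{-1}\circ k=b$, is linear in the unknowns $a^{-1}$ and $b$.

\begin{lemma}\label{lemfact}
For every path $(k_\eta)$ on $A\cap B$ there are paths $(a_\eta)$ on $A$ and
$(b_\eta)$ on $B$ such that, on each compact subset of $A\cap B$,
$k_\eta=a_\eta\circ b_\eta$ for small $\eta$.
\end{lemma}

\begin{proof}
After a M\"obius map, $\infty\notin B$. Let $V\subset A\cap B$ be a closed
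annulus separating the complements of $A$ and $B$, with smooth inner and outer
boundaries $\gamma_-$ and $\gamma_+$, both counterclockwise. By \eqref{quot},
the kernel
\[
 L_\eta(y,z)=\frac{\p k_\eta(y)}{k_\eta(y)-k_\eta(z)}-\frac1{y-z}
 =\p_y\log\frac{k_\eta(y)-k_\eta(z)}{y-z}
\]
is holomorphic and $O(\eta)$ near $V\times V$. So for small $\eta$ a Neumann
series solves
\begin{equation}\label{fred}
 \mu_\eta(z)-\oint_{\gamma_-}\dd y\,L_\eta(y,z)\,\mu_\eta(y)=k_\eta(z)-z
\end{equation}
in the Banach space of functions continuous on $V$ and holomorphic in its
interior. The solution is $\mu_\eta=\eta h+o(\eta)$, where $h$ is the tangent
of $(k_\eta)$. Hence
\[
 b_\eta(z)=z+\oint_{\gamma_+}\dd y\,\frac{\mu_\eta(y)}{y-z},\qquad
 \alpha_\eta(z)=z+\oint_{\gamma_-}\dd y\,
 \frac{\mu_\eta(y)\,\p k_\eta(y)}{k_\eta(y)-z}
\]
are paths on the inside of $\gamma_+$ and on the outside of $\gamma_-$,
respectively. In the interior of $V$, Cauchy's formula and \eqref{fred} give
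\[
 \alpha_\eta(k_\eta(z))-b_\eta(z)
 =k_\eta(z)-z+\oint_{\gamma_-}\dd y\,L_\eta(y,z)\,\mu_\eta(y)-\mu_\eta(z)=0 .
\]
The formulas $b_\eta=\alpha_\eta\circ k_\eta$ and
$\alpha_\eta=b_\eta\circ k_\eta^{-1}$ now continue the two families to paths
on $B$ and on $A$. Take $a_\eta=\alpha_\eta^{-1}$.
\end{proof}

Functions will now be real-valued. If $f$ is $A$-differentiable and stationary
under M\"obius maps, then its global derivative exists. To see this, choose a
M\"obius coordinate with $\infty\notin A$. By the Hahn--Banach and Riesz
theorems, the complex-linear part of $\nabla_hf$ equals $\int h\,d\nu$ for a
measure $\nu$ with compact support in $A$. Its Cauchy transform
$\int d\nu(z)/(w-z)$ is $O(w^{-4})$ at infinity, because $\nu$ annihilates
$1,z,z^2$, and it satisfies \eqref{rep} by Cauchy's formula. Without
stationarity we define $\Delta^{[A]}_wf$ by \eqref{test}; this is the
regularized derivative of \cite[Section 3.5]{D}.

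Let $g$ map $B$ conformally onto $B'$, and put
$A'=\hC\setminus g(\hC\setminus A)$. Suppose that maps close to the identity
on $A\cap B$ act near $\Sigma$, that those on $A'\cap B'$ act near $\Sigma'$,
and that the actions respect composition. Suppose also that
$f'=f\circ g^{-1}$, in the sense that
\[
 f(k\cdot\Sigma)=f'\big((g\circ k\circ g^{-1})\cdot\Sigma'\big)
\]
for $k$ close to the identity on $A\cap B$. A $B'$-neighborhood of $\Sigma'$
consists of the points $b\cdot\Sigma'$ with $b$ uniformly close to the
identity on a given compact subset of $B'$.

\begin{theorem}[{\cite[Theorem 3.3]{D}}]
Assume that:
\begin{enumerate}
\item at $\Sigma'$, the function $f'$ is $A'$-differentiable,
$B'$-differentiable and stationary under M\"obius maps;
\item each directional $A'$-derivative of $f'$ exists uniformly on a
$B'$-neighborhood of $\Sigma'$ and is $B'$-continuous at $\Sigma'$; or the
same holds with $A'$ and $B'$ exchanged.
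\end{enumerate}
Then $f$ is $A$-differentiable and $B$-differentiable at $\Sigma$. The
connection
\[
 \Theta(w)=\Delta^{[B]}_wf(\Sigma)-(\p g(w))^2\Delta^{[B']}_{g(w)}f'(\Sigma')
\]
continues analytically from the vicinity of $\p B$ to $B$, and for
$w\in\C\setminus A$,
\[
 \Delta^{[A]}_wf(\Sigma)-(\p g(w))^2\Delta^{[A']}_{g(w)}f'(\Sigma')=\Theta(w).
\]
\end{theorem}

\begin{proof}
Let $(k_\eta)$ be a path on $A\cap B$ with tangent $h$. By Lemma
\ref{lemfact}, $g\circ k_\eta\circ g^{-1}=a_\eta\circ b_\eta$ with paths on
$A'$ and $B'$, whose tangents $h_1$ and $h_2$ sum to the push-forward $h'$ of
$h$. Under the second alternative in hypothesis 2, factor in the opposite
order. Then
\begin{align*}
 f(k_\eta\cdot\Sigma)-f(\Sigma)
 &=\big[f'(a_\eta\cdot b_\eta\cdot\Sigma')-f'(b_\eta\cdot\Sigma')\big]
 +\big[f'(b_\eta\cdot\Sigma')-f'(\Sigma')\big]\\
 &=\eta\,\nabla_{h_1}f'(\Sigma')+\eta\,\nabla_{h_2}f'(\Sigma')+o(\eta),
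\end{align*}
where hypothesis 2 is used for the first bracket. Express both derivatives by
\eqref{rep}. Since $h_2$ is holomorphic near $\hC\setminus A'$ and $h_1$ near
$\hC\setminus B'$, Cauchy's theorem lets us replace each of $h_1,h_2$ by $h'$.
Let $P$ and $Q$ be the pull-backs by $g$ of the quadratic differentials
$\Delta^{[A']}f'(\Sigma')$ and $\Delta^{[B']}f'(\Sigma')$. Changing variables,
we obtain
\[
 \lim_{\eta\to0}\frac{f(k_\eta\cdot\Sigma)-f(\Sigma)}{\eta}
 =2\re\Big(\int_{\vec\p A^-}\dd z\,hP+\int_{\vec\p B^-}\dd z\,hQ\Big).
\]
This proves both differentiability statements.

Here $P$ is holomorphic near $\hC\setminus A$, and $Q$ is holomorphic in $B$
near $\p B$. Let $I_+(w)$ and $I_-(w)$ be the values of
$\int_{\vec\p B^-}\dd z\,Q(z)/(w-z)$ for $w$ on the left and on the right of
the contour. Taking $h=\lambda h^{(w)}$ gives
\[
 \Delta^{[A]}_wf(\Sigma)=P(w)+I_+(w)\quad(w\notin A),\qquad
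 \Delta^{[B]}_wf(\Sigma)=I_-(w)\quad(w\notin B).
\]
Moving the contour shows that $I_+$ extends to all of $B$ and, by the residue
theorem, that $I_+=I_--Q$ in $B$ near $\p B$. Thus $I_+=\Theta$, and the first
identity is the claim.
\end{proof}

\end{document}
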